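\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On Extensible Lattice Rules Attaining Bakhvalov's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakhvalov proved in 1959 that, for every prime $N$, some rank-one lattice
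rule with $N$ nodes has error $O(N^{-\alpha}(\log N)^{\alpha(s-1)})$ on the
$s$-dimensional Korobov class of smoothness $\alpha>1$. Hickernell and
Niederreiter showed that one $b$-adic generating vector can serve all the
moduli $N=b^m$, at the price of further powers of $\log N$. We prove that no
such loss is needed: in every base $b$ and every dimension $s$, a single
vector attains Bakhvalov's bound for all $m$ and all $\alpha>1$. These
vectors form a set of full Hausdorff dimension, whereas the vectors with an
error of smaller order do not. As a consequence, we obtain multiplicatively
badly approximable $p$-adic linear forms with the critical power of the
logarithm. The proof combines a Cantor-type construction with the spectral
gap of Hecke operators on the space of lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Result}

For $\bs h\in\Z^s$ write $\Pi_+(\bs h):=\prod_i\max\{1,|h_i|\}$. The Korobov
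class of smoothness $\alpha>1$ consists of the continuous functions $f$ on
$\R^s/\Z^s$ with $|\hat f(\bs h)|\le\Pi_+(\bs h)^{-\alpha}$ for all $\bs h$.
The rank-one lattice rule with modulus $N$ and generating vector
$\bs z\in\Z^s$ approximates the integral of $f$ by the average of $f$ over
the points $k\bs z/N$, $0\le k<N$. Its worst-case error on the Korobov class
equals
\begin{equation}\label{eq:error}
\sum_{\substack{\bs h\in\Z^s\setminus\{\bs 0\}\\
\bs h\cdot\bs z\equiv0\ (\mathrm{mod}\ N)}}\Pi_+(\bs h)^{-\alpha}.
\end{equation}
Korobov \cite{Kor} proved that, for prime $N$, a suitable $\bs z$ makes this
sum $O(N^{-\alpha}(\log N)^{\alpha s})$. Bakhvalov \cite{Bak} sharpened the
estimate to
\begin{equation}\label{eq:Bak}
O\big(N^{-\alpha}(\log N)^{\alpha(s-1)}\big),
\end{equation}
which has been the benchmark of the theory ever since. We refer to \cite{Nie}
for composite moduli and to \cite{DKP} for a general account.

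In these results $\bs z$ depends on $N$, so that all function values are
lost when $N$ is increased. \emph{Extensible} rules \cite{HHLL} avoid this.
Fix an integer $b\ge2$, let $\Z_b$ be the ring of $b$-adic integers, and put
\[
\mc Z_s:=\{(1,z_2,\dots,z_s):z_i\in\Z_b^\times\}.
\]
Each $\bs z\in\mc Z_s$ defines a lattice rule for every modulus $b^m$, and
the sets of nodes are nested. We set
\[
\Lambda_m(\bs z):=\{\bs h\in\Z^s:\bs h\cdot\bs z\equiv0\pmod{b^m}\},
\]
and denote the error \eqref{eq:error} and the Zaremba index of the $m$-th
rule by
\[
P_\alpha(\bs z,m):=\sum_{\bs h\in\Lambda_m(\bs z)\setminus\{\bs0\}}
\Pi_+(\bs h)^{-\alpha},\qquad
\rho(\bs z,m):=\min_{\bs h\in\Lambda_m(\bs z)\setminus\{\bs0\}}\Pi_+(\bs h).
\]

That good extensible rules exist was established by Hickernell and
Niederreiter \cite{HN}. For each $\varepsilon>0$ they found vectors $\bs z$
such that, with $N=b^m\to\infty$,
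\begin{equation}\label{eq:HN}
P_\alpha(\bs z,m)=O\big(N^{-\alpha}(\log N)^{\alpha(s+1)}
(\log\log N)^{\alpha(1+\varepsilon)}\big).
\end{equation}
Construction algorithms were later studied in \cite{CKN,DPW,NP}. The argument
of \cite{HN} discards a set of bad vectors for each $m$ and requires the
measures of these sets to be summable. Summability alone costs more than a
factor $(\log N)^\alpha$, however carefully each modulus is treated. This
leaves the question of whether an extensible rule can attain \eqref{eq:Bak}.
Our main result answers it.

We give $\mc Z_s$ the metric whose balls of radius $b^{-k}$ are the residue
classes modulo $b^k$. Its Hausdorff dimension is then $s-1$.

\begin{theorem}\label{thm:main}
Let $b,s\ge2$. There exists $\bs z\in\mc Z_s$ such that
\begin{equation}\label{eq:main}
\sup_{m\ge1}\ \Big(\frac{b^m}{m^{s-1}}\Big)^{\alpha}P_\alpha(\bs z,m)<\infty
\qquad\text{for every }\alpha>1.
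\end{equation}
Moreover, the set of such vectors meets every non-empty open subset of
$\mc Z_s$ in a set of Hausdorff dimension $s-1$.
\end{theorem}

As $P_\alpha\ge\rho^{-\alpha}$, these vectors satisfy
$\rho(\bs z,m)\ge c\,b^m/m^{s-1}$ for some $c>0$ and all $m$. This is the
exact threshold for full dimension.

\begin{theorem}\label{thm:sharp}
Let $b,s\ge2$. There is a constant $\Omega=\Omega(b,s)$ such that the set of
$\bs z\in\mc Z_s$ with $\rho(\bs z,m)\ge\Omega\,b^m/m^{s-1}$ for all large
$m$ has Hausdorff dimension at most $s-1-1/15$. In particular, the same bound
holds for the set of $\bs z$ with
$P_\alpha(\bs z,m)=o(m^{\alpha(s-1)}b^{-\alpha m})$ for some $\alpha>1$.
\end{theorem}

\subsection{Extensibility in the Dimension}

The vectors in \cite{HN} have infinitely many components, and \eqref{eq:HN}
holds for each of their truncations. Let $\mc Z_\infty$ be the space of
sequences $(1,z_2,z_3,\dots)$ with $z_i\in\Z_b^\times$, and let
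$\bs z^{(s)}\in\mc Z_s$ consist of the first $s$ components of $\bs z$. In
this setting we reach \eqref{eq:Bak} up to a factor of arbitrarily slow
growth.

\begin{theorem}\label{thm:infinite}
Let $b\ge2$, and let $\omega:\N\to[1,\infty)$ tend to infinity. There exists
$\bs z\in\mc Z_\infty$ such that
\[
\sup_{m\ge1}\ \Big(\frac{b^m}{\omega(m)\,m^{s-1}}\Big)^{\alpha}
P_\alpha(\bs z^{(s)},m)<\infty
\qquad\text{for every }s\ge2\text{ and every }\alpha>1.
\]
\end{theorem}

We do not know whether $\omega$ can be removed here. Like \cite{HN}, Theorems
\ref{thm:main} and \ref{thm:infinite} are existence results; they do not
provide a fast algorithm.

\subsection{Further Applications}

Let $p$ be a prime. A special case of a conjecture of Einsiedler and
Kleinbock \cite{EK}, investigated by Badziahin and Bugeaud \cite{BB},
predicts that
\begin{equation}\label{eq:EK}
\inf_{h_1,h_2\in\Z\setminus\{0\}}|h_1h_2|\cdot|h_1+h_2\xi|_p=0
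\qquad\text{for every }\xi\in\mathbb Q_p.
\end{equation}
This is a $p$-adic relative of Littlewood's conjecture. For the real problem,
Badziahin and Velani \cite{BV} conjectured that inserting one logarithm
produces a set of exceptions of full dimension. Badziahin \cite{Bad} proved
this with an additional double logarithm. Fregoli and Kleinbock \cite{FK}
extended his theorem to $d$ numbers, with the factor
$(\log q)^{d-1}\log\log q$. Theorem \ref{thm:main} gives the $p$-adic
statement with no double logarithm. We write $\log^+x:=\max\{1,\log x\}$.

\begin{cor}\label{cor:padic}
Let $s\ge2$ and $b=p$. The set of $\bs z\in\mc Z_s$ for which
\[
\inf_{\bs h\in\Z^s\setminus\{\bs0\}}
\Pi_+(\bs h)\big(\log^+\Pi_+(\bs h)\big)^{s-1}\,|\bs h\cdot\bs z|_p>0
\]
has Hausdorff dimension $s-1$.
\end{cor}

\begin{proof}
Let $\bs z$ satisfy \eqref{eq:main}, so that
$\rho(\bs z,m)\ge c\,p^m/m^{s-1}$ for all $m$. In particular
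$\bs h\cdot\bs z\ne0$ for $\bs h\ne\bs0$. If $|\bs h\cdot\bs z|_p=1$, the
product is at least $1$. If $|\bs h\cdot\bs z|_p=p^{-m}$ with $m\ge1$, then
$\Pi_+(\bs h)\ge c\,p^m/m^{s-1}$. Hence $\log^+\Pi_+(\bs h)\ge c'm$, with
$c'>0$ independent of $\bs h$, and the product is at least $c(c')^{s-1}$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:sharp} does not exclude individual vectors with a smaller
error. Excluding them appears to be hard: by Lemma \ref{lem:boxes} below, a
unit $\xi$ violating \eqref{eq:EK} would satisfy
$P_\alpha((1,\xi),m)=O(mp^{-\alpha m})$.
\end{rmk}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Techniques and Overview of the Proof}

Throughout, $d:=s-1$, the norm $\|\cdot\|$ on $\R^s$ is the supremum norm,
and $|\bs v|:=v_1+\dots+v_s$ for $\bs v\in\Z_{\ge0}^s$. The constants implied
by $\ll$ may always depend on $b$ and $s$; further dependences will be
indicated. The symbol $\mc Z$ stands for either $\mc Z_s$ or $\mc Z_\infty$.
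In the latter case $\Lambda_m(\bs z)$ means $\Lambda_m(\bs z^{(s)})$. We let
$\mu$ be the product of the Haar probability measures on the factors
$\Z_b^\times$, and $\E$ the corresponding expectation. Given $\bs z$ modulo
$b^k$, where $k\ge1$, the remaining digits of $z_2,z_3,\dots$ are independent
and uniformly distributed.

In Section \ref{sec:dangerous} we bound $P_\alpha(\bs z,m)$ in terms of the
boxes, with sides powers of $b$, that contain a non-zero point of
$\Lambda_m(\bs z)$. The shapes of the boxes of a given volume form a simplex
with about $m^d$ points. This leads to a \emph{dangerous set} $D_m$, outside
which the $m$-th rule satisfies \eqref{eq:Bak}. We can bound its measure by a
small constant, but not by a summable sequence.

In Section \ref{sec:removal} we remove the sets $D_m$ one after another. As
in the one-sided local lemma of Peres and Schlag \cite{PS}, it suffices to
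show by induction that $D_m$ occupies a small proportion of the set $A_{m-1}$
of vectors that have survived so far. The induction hypothesis allows us to
forget the last $K$ steps at the cost of a factor $b^{\gamma K}$, with
$\gamma$ small.

In Section \ref{sec:counting} we estimate the contribution of a single box by
counting lattice points. Here we follow the scheme of \cite{Bad} and
\cite[\S7]{FK}, in which the earlier steps of the construction supply a lower
bound for the first minimum of the relevant lattice. One has to go back about
$\log m$ steps, which costs a small power of $m$. In \cite{Bad,FK} the
corresponding loss is offset by the double logarithm. We can only afford it
for shapes close to the boundary of the simplex.

The remaining shapes are treated in Section \ref{sec:hecke}, which contains
the main idea. After rescaling, the lattices $\Lambda_k(\bs z)$ perform a
random walk on the space $X$ of unimodular lattices, and this walk is
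dominated by a Hecke operator. Over a bounded number of steps, the spectral
gap of that operator outweighs the cost of conditioning on survival.
Consequently, the distribution of the surviving lattices, smoothed at an
exponentially small scale, has a density that is \emph{bounded in $L^2(X)$}.
The use of the gap is modelled on the analysis of walks on expander graphs
\cite{AKS}. An $L^2$ bound does not depend on how many boxes make up the set
being tested, so we may treat a whole cube of shapes at once.

In Section \ref{sec:conclusion} we add up the contributions of a Whitney
decomposition of the simplex. Theorem \ref{thm:sharp} is proved in Section
\ref{sec:sharp}. The results that we quote are stated in Appendix
\ref{sec:app}.

\section{Dangerous Sets}\label{sec:dangerous}

For $\bs v\in\Z_{\ge0}^s$ let
\[
B(\bs v):=\{\bs y\in\R^s:|y_i|<b^{v_i}\text{ for }i=1,\dots,s\}.
\]
The first lemma shows that multiplicities within a box can be ignored. It is
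close to Bykovskii's description of the error by relative minima \cite{Byk}.

\begin{lem}\label{lem:boxes}
For every lattice $\Lambda\subset\Z^s$ and every $\alpha>1$,
\[
\sum_{\bs h\in\Lambda\setminus\{\bs0\}}\Pi_+(\bs h)^{-\alpha}
\ll_\alpha\sum_{\bs v:\ \Lambda\cap B(\bs v)\ne\{\bs0\}}b^{-\alpha|\bs v|}.
\]
\end{lem}

\begin{proof}
Let $\mc V$ be the range of summation on the right. If $B(\bs u)$ is the
smallest of our boxes containing $\bs h$, then
$\Pi_+(\bs h)\ge b^{|\bs u|-s}$. So the left-hand side is
$\ll_\alpha\sum_{\bs u\in\mc V}b^{-\alpha|\bs u|}\,\#(\Lambda\cap B(\bs u))$.

Given $\bs u\in\mc V$, choose a minimal element $\bs v$ of $\mc V$ with
$\bs v\le\bs u$ componentwise. Then $\bs v\ne\bs0$, and lowering a positive
component of $\bs v$ by one gives a vector $\bs v'\notin\mc V$. A half-open
box with sides $b^{v_i'}$ contains at most one point of $\Lambda$, and
$B(\bs u)$ is covered by $2^sb^{|\bs u|-|\bs v'|}$ such boxes. Therefore
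$\#(\Lambda\cap B(\bs u))\ll b^{|\bs u|-|\bs v|}$, and our sum is
\[
\ll_\alpha\sum_{\bs v\in\mc V}b^{-\alpha|\bs v|}
\sum_{\bs u\ge\bs v}b^{-(\alpha-1)(|\bs u|-|\bs v|)}
\ll_\alpha\sum_{\bs v\in\mc V}b^{-\alpha|\bs v|}.\qedhere
\]
\end{proof}

Fix a non-decreasing sequence of positive integers $(R_m)_{m\ge1}$. It will
be constant in the proof of Theorem \ref{thm:main}. Put
\begin{equation}\label{eq:J}
J_m:=\lceil d\log_bm\rceil+R_m,\qquad
V_m:=\{\bs v\in\Z_{\ge0}^s:m-J_m\le|\bs v|\le m\}.
\end{equation}
For $\bs v\in V_m$ define the weight
\[
w_m(\bs v):=\frac{b^{-i}}{(1+i)^2},\qquad\text{where }i=|\bs v|-m+J_m,
\]
and the set
\[
E_m(\bs v):=\{\bs z\in\mc Z:\Lambda_m(\bs z)\cap B(\bs v)\ne\{\bs0\}\}.
\]

\begin{definition}
For $Q\subset V_m$ let $F_Q:=\sum_{\bs v\in Q}w_m(\bs v)\one_{E_m(\bs v)}$.
The \emph{dangerous set} at level $m$ is
\[
D_m:=\{\bs z\in\mc Z:F_{V_m}(\bs z)\ge1\}.
\]
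\end{definition}

The set $D_m$ is open, and it is determined by $z_2,\dots,z_s$ modulo $b^m$.
Since the $z_i$ are units, a vector of $\Lambda_m(\bs z)$ with exactly one
non-zero component has norm at least $b^m$. Hence
\begin{equation}\label{eq:two}
\text{if }|\bs v|\le m,\text{ every non-zero }
\bs h\in\Lambda_m(\bs z)\cap B(\bs v)
\text{ has at least two non-zero components.}
\end{equation}
In particular $D_1=\varnothing$. We also note that, if $Q\subset V_m$ has at
most $M$ elements for each value of $|\bs v|$, then
\begin{equation}\label{eq:weights}
\sum_{\bs v\in Q}w_m(\bs v)\,b^{|\bs v|-m}\le2Mb^{-J_m}.
\end{equation}

\begin{lem}\label{lem:safe}
Let $\bs z\notin D_m$. Then $\Lambda_m(\bs z)\cap B(\bs v)=\{\bs0\}$ whenever
$|\bs v|\le m-J_m$, and for all $\alpha>1$
\[
P_\alpha(\bs z^{(s)},m)\ll_\alpha\big(b^{R_m}m^d\,b^{-m}\big)^\alpha.
\]
\end{lem}

\begin{proof}
Write $J=J_m$. The weights with $|\bs v|=m-J$ are equal to $1$. This proves
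the first assertion for such $\bs v$, and it follows for smaller boxes by
inclusion. For $0\le i\le J$, fewer than $b^i(1+i)^2$ vectors $\bs v$ with
$|\bs v|=m-J+i$ satisfy $\bs z\in E_m(\bs v)$. By Lemma \ref{lem:boxes}, the
error is
\[
\ll_\alpha b^{-\alpha(m-J)}\sum_{i\ge0}b^{-(\alpha-1)i}(1+i)^2
+\sum_{|\bs v|>m}b^{-\alpha|\bs v|}
\ll_\alpha b^{-\alpha(m-J)}+m^db^{-\alpha m}.
\]
Finally, $m^d\le b^J\le b^{R_m+1}m^d$.
\end{proof}

\section{The Removal Procedure}\label{sec:removal}

From now on we let
\begin{equation}\label{eq:gamma}
\gamma=\gamma(b,s):=\frac1{16s^3\log_2b}.
\end{equation}

\begin{definition}\label{def:chain}
Let $C_0\ge1$. Borel sets $A_1\supset\dots\supset A_{m-1}$ of positive
measure in $\mc Z$ form a \emph{$C_0$-chain} if
\begin{itemize}
\item[$i)$] membership of $\bs z$ in $A_k$ depends only on $\bs z$ modulo
$b^k$;
\item[$ii)$] $A_k\cap D_k=\varnothing$;
\item[$iii)$] $\mu(A_k)\le C_0\,b^{\gamma(k'-k)}\mu(A_{k'})$ for
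$1\le k\le k'\le m-1$.
\end{itemize}
\end{definition}

We will use $iii)$ in the form
\begin{equation}\label{eq:forget}
\E[f\mid A_{k'}]\le C_0\,b^{\gamma(k'-k)}\,\E[f\mid A_k]
\qquad(f\ge0,\ k\le k').
\end{equation}
Both existence theorems reduce to the following statement.

\begin{prop}\label{prop:key}
For every $C_0\ge1$ there is a constant $C_1=C_1(b,s,C_0)$, independent of
the sequence $(R_m)$, such that for every $m\ge2$ and every $C_0$-chain
$A_1\supset\dots\supset A_{m-1}$
\[
\mu(D_m\mid A_{m-1})\le C_1b^{-R_m/2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z\subset\mc Z_s$ be a residue class modulo $b^{k_0}$, with $k_0\ge1$,
and let $0<\tau\le\gamma$. Put $C_0:=1/\mu(Z)$ and $\eta:=(1-b^{-\tau})/2$.
Take $R_m=R$ for all $m$, where $R$ is so large that
\[
C_1b^{-R/2}\le\eta\quad\text{and}\quad(k_0+1)^sb^{k_0-R}<1.
\]
For $k\le k_0$ all the weights $w_k$ are at most $b^{k_0-R}$, so the second
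condition gives $D_k=\varnothing$. By Lemma \ref{lem:safe}, each point of
$\mc G:=Z\setminus\bigcup_mD_m$ satisfies \eqref{eq:main}. We claim that the
$(d-\tau)$-dimensional Hausdorff measure of $\mc G$ is positive. Since $Z$
and $\tau$ are arbitrary, this will prove the theorem.

Suppose otherwise. Then $\mc G\subset\bigcup_{k>k_0}\mc C_k$, where $\mc C_k$
is a union of $n_k$ residue classes modulo $b^k$ and
\[
\sum_{k>k_0}n_kb^{-(d-\tau)k}\le\frac{\eta}{C_0b^d}.
\]
For $k\le k_0$ let $A_k$ be the class modulo $b^k$ that contains $Z$, and for
$k>k_0$ let $A_k:=A_{k-1}\setminus(D_k\cup\mc C_k)$. We show by induction
that
\begin{equation}\label{eq:ratio}
\mu(A_m)\ge b^{-\tau}\mu(A_{m-1})\qquad(m>k_0).
\end{equation}
If this holds at all earlier levels, then $A_1\supset\dots\supset A_{m-1}$ is
a $C_0$-chain and $\mu(A_{m-1})\ge C_0^{-1}b^{-\tau m}$. Proposition
\ref{prop:key} gives $\mu(D_m\mid A_{m-1})\le\eta$. A class modulo $b^m$ has
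measure at most $b^{d-dm}$, so
\[
\mu(\mc C_m\mid A_{m-1})\le C_0b^{\tau m}\,n_mb^{d-dm}\le\eta.
\]
As $1-2\eta=b^{-\tau}$, we obtain \eqref{eq:ratio}. The sets $A_m$ are
compact, nested and non-empty. A point of their intersection lies in $\mc G$
but in none of the sets $\mc C_k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Choose non-decreasing integers $r_m\ge0$ with $r_m\to\infty$ and
$b^{r_m}\le\omega(m)$, and let $\eta_m:=\frac12b^{-r_m/2}$. For $s\ge2$ put
\[
C_0(s):=\prod_{m\ge1}\max\big\{1,\,(1-\eta_m)^{-1}b^{-\gamma(b,s)}\big\}.
\]
This is finite, because $\eta_m\to0$. Choose a positive integer $R^{(s)}$
with $C_1(b,s,C_0(s))\,b^{-R^{(s)}/2}\le2^{-s}$. Let
$D_m^{(s)}\subset\mc Z_\infty$ be the dangerous sets in dimension $s$ for the
sequence $R_m=R^{(s)}+r_m$. Define $A_1:=\mc Z_\infty$ and
\[
A_m:=A_{m-1}\setminus\bigcup_{s\ge2}D_m^{(s)}.
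\]
Assume that $\mu(A_k)\ge(1-\eta_k)\mu(A_{k-1})$ for $2\le k<m$. Then
$A_1\supset\dots\supset A_{m-1}$ is a $C_0(s)$-chain in every dimension $s$,
and Proposition \ref{prop:key} yields
\[
\sum_{s\ge2}\mu(D_m^{(s)}\mid A_{m-1})\le\sum_{s\ge2}2^{-s}b^{-r_m/2}=\eta_m.
\]
So the same inequality holds for $k=m$. The compact sets $A_m$ therefore have
a common point, and Lemma \ref{lem:safe} shows that it has the required
property.
\end{proof}

Sections \ref{sec:counting}--\ref{sec:conclusion} are devoted to Proposition
\ref{prop:key}. In these sections we fix $m\ge2$ and a $C_0$-chain, we write
$J=J_m$ and $R=R_m$, and implied constants may also depend on $C_0$. Since
$J_k\le J$ for $k\le m$, Lemma \ref{lem:safe} gives
\begin{equation}\label{eq:empty}
\Lambda_k(\bs z)\cap B(\bs v)=\{\bs0\}
\quad\text{whenever }\bs z\in A_k\text{ and }|\bs v|\le\max\{k-J,0\}.
\end{equation}

\section{Counting in a Single Box}\label{sec:counting}

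We first show that a sufficiently large box contains no more lattice points
than its volume suggests, even if some of its sides are very short.

\begin{lem}\label{lem:count}
Let $1\le k\le m-1$, let $\bs z\in A_k$, and let $|\bs v|\ge k+s(J+2s)$. Then
\[
\#(\Lambda_k(\bs z)\cap B(\bs v))\le4^sb^{|\bs v|-k}.
\]
\end{lem}

\begin{proof}
Let $t\ge0$ be the largest integer with
$\sum_i\max\{v_i-t,0\}>\max\{k-J,0\}$. The set $I:=\{i:v_i>t\}$ is non-empty.
Put $u_i:=v_i-t-1$ for $i\in I$ and $u_i:=0$ otherwise. Then
\[
k-J-s<|\bs u|\le\max\{k-J,0\}.
\]
Moreover, $|\bs v|\le|\bs u|+s(t+1)\le k+s(t+1)$, whence $t+1\ge J+2s$.

As the $z_i$ are units, $\Z^I$ maps onto $\Z^s/\Lambda_k(\bs z)\cong\Z/b^k\Z$.
Thus $\Lambda':=\Lambda_k(\bs z)\cap\Z^I$ has covolume $b^k$ in $\R^I$. By
\eqref{eq:empty}, its first minimum with respect to the box
$\prod_{i\in I}[-b^{u_i},b^{u_i}]$ is at least $1$. By Theorem
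\ref{thm:Mink}, all its successive minima are at most
$b^{k-|\bs u|}\le b^{J+s}$. Every point of $\Z^I$ is therefore congruent
modulo $\Lambda'$ to a point $\bs y$ with
\[
|y_i|\le\tfrac s2\,b^{J+s+u_i}<b^{J+2s+u_i}\le b^{v_i}\qquad(i\in I).
\]
So $B(\bs v)$ contains representatives of all $b^k$ classes of
$\Z^s/\Lambda_k(\bs z)$. Adding these to the points of
$\Lambda_k(\bs z)\cap B(\bs v)$ produces distinct integer points of
$2B(\bs v)$, and there are at most $4^sb^{|\bs v|}$ of those.
\end{proof}

\begin{lem}\label{lem:single}
For every $\bs v\in V_m$,
\[
\mu(E_m(\bs v)\mid A_{m-1})\ll b^{|\bs v|-m+J/(4s)}.
\]
\end{lem}

\begin{proof}
For $q\mid b^m$ let $E^q$ be the set of $\bs z$ for which some non-zero
$\bs h\in\Lambda_m(\bs z)\cap B(\bs v)$ has $\gcd(h_1,\dots,h_s,b^m)=q$.
These sets cover $E_m(\bs v)$. Fix $q$ with $E^q\ne\varnothing$, and put
\[
N':=b^m/q,\qquad t:=\lfloor\log_bq\rfloor,\qquad v_i':=\max\{v_i-t,0\}.
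\]
By \eqref{eq:two}, at least two indices satisfy $b^{v_i}>q$. Hence
\begin{equation}\label{eq:vprime}
m-J-st\le|\bs v'|\le|\bs v|-2t.
\end{equation}
If $\bs z\in E^q$ and $\bs h$ is as above, then $\bs h':=\bs h/q$ satisfies
\begin{equation}\label{eq:hprime}
\bs h'\in B(\bs v'),\qquad\bs h'\cdot\bs z\equiv0\pmod{N'},\qquad
\gcd(h_2',\dots,h_s',N')=1.
\end{equation}
For the last assertion, note that a common prime factor would also divide
$h_1'$, because $z_1=1$.

Let $K:=\lceil4s^2(J+\log_2q)\rceil$ and $k:=\max\{m-K,1\}$, and condition on
a residue class of $\bs z$ modulo $b^k$ contained in $A_k$. We claim that
only $\ll b^{|\bs v'|-k}$ vectors $\bs h'$ can satisfy \eqref{eq:hprime} for
some $\bs z$ in this class. This is trivial if $k=1$. Otherwise $k=m-K$.
Every prime occurs in $q$ with exponent at most $\log_2q\le K$, so
$q\mid b^K$ and $b^k\mid N'$. Hence $\bs h'\in\Lambda_k(\bs z)$. By
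\eqref{eq:vprime} and the choice of $K$, we have $|\bs v'|\ge k+s(J+2s)$, and
the claim follows from Lemma \ref{lem:count}.

For each such $\bs h'$, the coprimality in \eqref{eq:hprime} shows that
$\bs h'\cdot\bs z$ is conditionally uniform on a coset of the subgroup of
$\Z/N'\Z$ generated by $b^k$. It therefore vanishes with probability at most
$b^k/N'$. Using \eqref{eq:vprime} again, we get
\[
\mu(E^q\mid A_k)\ll b^{|\bs v'|}/N'\ll b^{|\bs v|-m}q^{-1}.
\]
By \eqref{eq:gamma}, $b^{\gamma K}\ll b^{J/(4s)}q^{1/2}$. So
\eqref{eq:forget} gives
\[
\mu(E^q\mid A_{m-1})\ll b^{|\bs v|-m+J/(4s)}q^{-1/2}.
\]
It remains to observe that
$\sum_{q\mid b^m}q^{-1/2}\le\prod_{p\mid b}(1-p^{-1/2})^{-1}\ll1$.
\end{proof}

\section{The Hecke Walk}\label{sec:hecke}

\subsection{Domination by a Hecke Operator}

Let $X:=\SL_s(\R)/\SL_s(\Z)$, let $\nu$ be its invariant probability measure,
and let $\lambda_1(x)$ be the norm of a shortest non-zero vector of $x\in X$.
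Functions on $X$ are assumed to be Borel measurable. For $n\in\N$, let
$T_n\psi(x)$ be the average of $\psi(n^{-1/s}x')$ over the sublattices
$x'\subset x$ with $x/x'\cong\Z/n\Z$. The number of these sublattices is
\begin{equation}\label{eq:degree}
n^d\prod_{p\mid n}\frac{1-p^{-s}}{1-p^{-1}}.
\end{equation}
For $0<\varepsilon\le1$ let $U_\varepsilon$ be the set of $g\in\SL_s(\R)$
such that all entries of $g-I$ and of $g^{-1}-I$ have modulus less than
$\varepsilon$. Let $S_\varepsilon\psi(x)$ be the average of $\psi(gx)$ over
$g\in U_\varepsilon$ with respect to Haar measure. The operators $T_n$ and
$S_\varepsilon$ commute.

For $\bs u\in\Z_{\ge0}^s$ and $k\ge1$ consider the unimodular lattice
\begin{equation}\label{eq:xk}
x_k=x_k(\bs z):=b^{(|\bs u|-k)/s}\,
\textup{diag}(b^{-u_1},\dots,b^{-u_s})\,\Lambda_k(\bs z).
\end{equation}

\begin{lem}\label{lem:dom}
For all $k,K\ge1$ and all $\psi\ge0$,
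\[
\E\big[\psi(x_{k+K})\mid\bs z\bmod b^k\big]\le b\,T_{b^K}\psi(x_k).
\]
\end{lem}

\begin{proof}
The homomorphism $\bs h\mapsto b^{-k}\,\bs h\cdot\bs z$ from
$\Lambda_k(\bs z)$ to $\Z/b^K\Z$ is onto, as $z_1=1$, and its kernel is
$\Lambda_{k+K}(\bs z)$. This kernel determines $z_2,\dots,z_s$ modulo
$b^{k+K}$. So, conditionally, $\Lambda_{k+K}(\bs z)$ is uniformly distributed
over $b^{dK}$ distinct sublattices of $\Lambda_k(\bs z)$ with quotient
$\Z/b^K\Z$. By \eqref{eq:degree}, there are at most $b\cdot b^{dK}$ such
sublattices in all.
\end{proof}

\subsection{The Distribution of the Surviving Lattices}

Let $H$ be the constant in Theorem \ref{thm:COU}. Fix an integer
$K_0=K_0(b,s,C_0)\ge1$ with
\begin{equation}\label{eq:K0}
C_0H\,b^{1-K_0/10}\le\tfrac12,\qquad\text{and put}\qquad
\delta:=\frac1{2K_0s^2\log_2b}\le\frac18.
\end{equation}
For the rest of this section, $\ell$ is an integer and $\bs u$ is a vector
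such that
\begin{equation}\label{eq:interior}
J\le\delta\ell,\qquad\bs u\in V_m,\qquad\min_iu_i\ge\ell.
\end{equation}
Note that $m\ge|\bs u|\ge2\ell$. We define $x_k$ by \eqref{eq:xk}, and we
write $S:=S_\varepsilon$ with $\varepsilon:=c_sb^{-s-2\delta\ell}$, where
$c_s$ is the constant in Lemma \ref{lem:smooth}. For $1\le k\le m-1$ let
\[
\Delta_k:=\sup\big\{\E[S\psi(x_k)\mid A_k]:\psi\ge0,\ \|\psi\|_2\le1\big\}.
\]
This is the $L^2$ norm of the smoothed distribution of $x_k$, conditioned on
$A_k$.

\begin{lem}\label{lem:crude}
If $m-\ell\le k\le m-1$, then $\Delta_k\ll b^{s^2\delta\ell}$.
\end{lem}

\begin{proof}
Put $t:=\lceil(|\bs u|-k+J)/s\rceil$. Since $0<|\bs u|-k+J\le2\ell$, we have
$0<t\le\ell$. Thus $\bs v:=(u_1-t,\dots,u_s-t)$ has non-negative components,
and $|\bs v|\le k-J$. For $\bs z\in A_k$, it follows from \eqref{eq:empty}
that
\[
\lambda_1(x_k)\ge b^{(|\bs u|-k)/s-t}\ge b^{-J/s-1}.
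\]
Hence $\varepsilon\le c_s\lambda_1(x_k)^s$, and Lemma \ref{lem:smooth} gives
$\Delta_k\ll\varepsilon^{-s^2/2}\ll b^{s^2\delta\ell}$.
\end{proof}

\begin{lem}\label{lem:step}
Let $m-\ell\le k\le m-1$ and $K\ge1$. For every non-negative
$\psi\in L^2(X)$,
\[
\E[S\psi(x_{k+K})\mid A_k]\le
b\Big(\int\psi\,d\nu+Hb^{-K/5}\Delta_k\|\psi\|_2\Big).
\]
\end{lem}

\begin{proof}
The set $A_k$ is determined by $\bs z$ modulo $b^k$. So, by Lemma
\ref{lem:dom}, the left-hand side is at most
$b\,\E[ST_{b^K}\psi(x_k)\mid A_k]$. Let
$\psi':=|T_{b^K}\psi-\int\psi\,d\nu|$. Then
$ST_{b^K}\psi\le\int\psi\,d\nu+S\psi'$ pointwise, and
$\|\psi'\|_2\le Hb^{-K/5}\|\psi\|_2$ by Theorem \ref{thm:COU}. Now apply the
definition of $\Delta_k$ to $\psi'$.
\end{proof}

\begin{lem}\label{lem:flat}
If $m-\ell/2\le k\le m-1$, then $\Delta_k\ll1$.
\end{lem}

\begin{proof}
Let $m-\ell\le j$ and $j+K_0\le m-1$. Since $\gamma\le1/10$, it follows from
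\eqref{eq:forget}, Lemma \ref{lem:step} and \eqref{eq:K0} that
\[
\Delta_{j+K_0}\le C_0b^{1+K_0/10}\big(1+Hb^{-K_0/5}\Delta_j\big)
\le C_0b^{1+K_0/10}+\tfrac12\Delta_j.
\]
We apply this $n:=\lfloor\ell/(2K_0)\rfloor$ times, starting from
$j=k-nK_0\ge m-\ell$. By Lemma \ref{lem:crude},
\[
\Delta_k\le2C_0b^{1+K_0/10}+2^{-n}\Delta_{k-nK_0}
\ll1+2^{-\ell/(2K_0)}b^{s^2\delta\ell}.
\]
The last term equals $1$, by the choice of $\delta$.
\end{proof}

\subsection{The Contribution of a Cube of Shapes}

\begin{lem}\label{lem:cube}
Assume \eqref{eq:interior}. Let $Q\subset V_m$ be such that
$\|\bs v-\bs u\|\le\delta\ell$ for all $\bs v\in Q$. Then
\[
\E[\min\{1,F_Q\}\mid A_{m-1}]\ll(\ell/m)^{d-1/2}\,b^{-R/2}.
\]
\end{lem}

\begin{proof}
For $\bs v\in Q$, let $B'(\bs v)$ be the image of $B(\bs v)$ under the
diagonal map in \eqref{eq:xk} with $k=m$. Then $\bs z\in E_m(\bs v)$ if and
only if $x_m\cap B'(\bs v)\ne\{\bs0\}$. The box $B'(\bs v)$ has volume
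$2^sb^{|\bs v|-m}$, and the ratio of any two of its sides is at most
$b^{2\delta\ell}$. As $s\varepsilon b^{2\delta\ell}\le1$, we have
$gB'(\bs v)\subset2B'(\bs v)$ for all $g\in U_\varepsilon$. Define
\[
\varphi(x):=\min\Big\{1,\ \sum_{\bs v\in Q}w_m(\bs v)\,
\one\big[x\cap2B'(\bs v)\ne\{\bs0\}\big]\Big\}.
\]
Then $\min\{1,F_Q(\bs z)\}\le\varphi(gx_m)$ for every $g\in U_\varepsilon$,
and hence
\begin{equation}\label{eq:major}
\min\{1,F_Q(\bs z)\}\le S\varphi(x_m).
\end{equation}

Put $\sigma:=\ell^db^{-J}$. By \eqref{eq:J},
\begin{equation}\label{eq:sigma}
b^{-J}\le\sigma\le(\ell/m)^db^{-R}<1.
\end{equation}
The set $Q$ has $\ll\ell^d$ elements for each value of $|\bs v|$. So Theorem
\ref{thm:Siegel} and \eqref{eq:weights} give $\int\varphi\,d\nu\ll\sigma$.
Since $0\le\varphi\le1$, also $\|\varphi\|_2\ll\sigma^{1/2}$.

Let $K:=\lceil\frac52\log_b(1/\sigma)\rceil$. Then $1\le K\le3J\le\ell/2$, so
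that $\Delta_{m-K}\ll1$ by Lemma \ref{lem:flat}. From \eqref{eq:forget} and
Lemma \ref{lem:step} we obtain
\[
\E[S\varphi(x_m)\mid A_{m-1}]
\ll b^{\gamma K}\big(\sigma+b^{-K/5}\sigma^{1/2}\big)
\ll\sigma^{1-5\gamma/2}\le\sigma^{1-1/(2d)}.
\]
The lemma follows from \eqref{eq:major} and \eqref{eq:sigma}.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:conclusion}

Put $\ell_0:=\lceil1/\delta\rceil J$. We split $V_m$ into the boundary layer
\[
V^\partial:=\{\bs v\in V_m:\min_iv_i<\ell_0\}
\]
and the sets
\[
V^\ell:=\{\bs v\in V_m:\ell\le\min_iv_i<2\ell\},\qquad
\ell\in\{\ell_0,2\ell_0,4\ell_0,\dots\},\quad\ell\le m.
\]

The set $V^\partial$ has $\ll Jm^{d-1}$ elements for each value of $|\bs v|$.
By Lemma \ref{lem:single} and \eqref{eq:weights},
\[
\E[F_{V^\partial}\mid A_{m-1}]\ll Jb^{J/(4s)}\cdot m^{d-1}b^{-J}.
\]
Here $Jb^{J/(4s)}\ll b^{J/(2d)}$, while $m\le b^{(J-R)/d}$ and $J\ge R$ by
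\eqref{eq:J}. Therefore
\begin{equation}\label{eq:boundary}
\E[F_{V^\partial}\mid A_{m-1}]\ll b^{-J/(2d)}\,b^{-R(1-1/d)}\le b^{-R/2}.
\end{equation}

Now fix $\ell$, and let $r:=\lfloor\delta\ell\rfloor$, so that $r\ge J$ and
$r\gg\ell$. Divide $\Z$ into intervals of $r$ consecutive integers, and
$\Z^s$ into the corresponding cubes. Let $\mc Q_\ell$ be the family of
non-empty intersections of $V^\ell$ with these cubes. We claim that
\[
\#\mc Q_\ell\ll(m/\ell)^{d-1}.
\]
Indeed, there are $s$ choices for the position of a smallest component of
$\bs v\in V^\ell$, and $\ll1$ choices for the interval containing it. For
$s-2$ further components there are $\ll m/\ell$ choices each. This leaves
$\ll1$ choices for the last one, because $m-r\le|\bs v|\le m$.

Lemma \ref{lem:cube} applies to each $Q\in\mc Q_\ell$, with $\bs u$ any
element of $Q$. Summing a geometric series, we find
\begin{equation}\label{eq:whitney}
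\sum_\ell\sum_{Q\in\mc Q_\ell}\E[\min\{1,F_Q\}\mid A_{m-1}]
\ll b^{-R/2}\sum_\ell(\ell/m)^{1/2}\ll b^{-R/2}.
\end{equation}
On $D_m$ we have $F_{V_m}\ge1$, and hence
\[
F_{V^\partial}+\sum_\ell\sum_{Q\in\mc Q_\ell}\min\{1,F_Q\}\ge1.
\]
Markov's inequality, together with \eqref{eq:boundary} and
\eqref{eq:whitney}, gives $\mu(D_m\mid A_{m-1})\ll b^{-R/2}$. All the implied
constants depend only on $b$, $s$ and $C_0$, so the proposition is proved.
\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We now use the spectral gap to show that the walk is unlikely to stay in a
small set. Fix $K=K(b,s)\ge1$ with $2bHb^{-K/5}\le b^{-K/6}$, and let
$\beta:=1/(60s^3)$. For $\Omega\ge1$ and $m\in\N$ consider the region
\[
\mc R:=\big\{\bs y\in\R^s:1\le y_1,\dots,y_d\le b^{\beta m},\quad
2^{-s-1}\Omega\le m^dy_1\cdots y_s\le2^{-s}\Omega\big\}.
\]
Its volume is $2^{-s-1}\Omega(\beta\log b)^d$, independently of $m$. Let
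$\chi$ be the indicator function of $\{x\in X:x\cap\mc R=\varnothing\}$. By
Theorem \ref{thm:AM}, we can fix $\Omega=\Omega(b,s)$ so large that
\begin{equation}\label{eq:chi}
\|\chi\|_2\le Hb^{-K/5}.
\end{equation}
From now on $m$ is large in terms of $b$ and $s$. All components of points of
$\mc R$ then lie in $[b^{-s\beta m},b^{\beta m}]$. Put
$\varepsilon:=c_sb^{-(s+1)\beta m}$ and $S:=S_\varepsilon$, and define $x_k$
by \eqref{eq:xk} with $\bs u=\bs0$.

Suppose that $k\le m$ and
\begin{equation}\label{eq:toogood}
\rho(\bs z,k)\ge\Omega\,b^k/k^d.
\end{equation}
We claim that $\chi(gx_k)=1$ for all $g\in U_\varepsilon$. If not, then
$b^{-k/s}\bs h=g^{-1}\bs y$ for some $\bs y\in\mc R$ and
$\bs h\in\Lambda_k(\bs z)$. Since $c_s\le1/(2s)$, we have
$|b^{-k/s}h_i-y_i|\le s\varepsilon b^{\beta m}\le y_i/2$. Thus all the $h_i$
are positive and $\Pi_+(\bs h)\le(3/4)^s\,\Omega\,b^k/m^d$, contrary to
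\eqref{eq:toogood}. Consequently, \eqref{eq:toogood} implies
\begin{equation}\label{eq:insert}
S\psi(x_k)=S(\chi\psi)(x_k)\qquad\text{for all }\psi\ge0.
\end{equation}

Let $k_i:=\lceil m/2\rceil+iK$ for $0\le i\le n$, where $n$ is maximal with
$k_n\le m$. Let $G_i$ be the set of $\bs z\in\mc Z_s$ satisfying
\eqref{eq:toogood} for $k=k_0,\dots,k_i$, and put
\[
\Gamma_i:=\sup\big\{\E[\one_{G_i}\,S\psi(x_{k_i})]:
\psi\ge0,\ \|\psi\|_2\le1\big\}.
\]
Since $\|\bs h\|^s\ge\Pi_+(\bs h)$ for $\bs h\ne\bs0$, on $G_0$ we have
$\lambda_1(x_{k_0})^s\ge m^{-d}\ge\varepsilon/c_s$. Lemma \ref{lem:smooth}
therefore gives $\Gamma_0\ll\varepsilon^{-s^2/2}\ll b^{m/60}$.

Next, let $\psi\ge0$ with $\|\psi\|_2\le1$. By \eqref{eq:insert} and Lemma
\ref{lem:dom},
\[
\E[\one_{G_{i+1}}S\psi(x_{k_{i+1}})]
\le\E[\one_{G_i}S(\chi\psi)(x_{k_{i+1}})]
\le b\,\Gamma_i\,\|T_{b^K}(\chi\psi)\|_2.
\]
By Theorem \ref{thm:COU} and \eqref{eq:chi}, the last norm is at most
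$\int\chi\psi\,d\nu+Hb^{-K/5}\le2Hb^{-K/5}$. Hence
$\Gamma_{i+1}\le b^{-K/6}\Gamma_i$. Taking $\psi=1$, we conclude that
\[
\mu(G_n)\le\Gamma_n\ll b^{-m/12+m/60}=b^{-m/15}.
\]
So $G_n$ is a union of $\ll b^{(d-1/15)m}$ balls of radius $b^{-m}$.

For fixed $k^*$, the set of $\bs z$ satisfying \eqref{eq:toogood} for all
$k\ge k^*$ is contained in $G_n$ for every large $m$. Its Hausdorff dimension
is therefore at most $d-1/15$. Taking the union over $k^*$ proves the first
assertion of the theorem. The second follows from
$P_\alpha\ge\rho^{-\alpha}$.\qed

\appendix

\section{Results on Lattices}\label{sec:app}

We keep the notation of Section \ref{sec:hecke}. For the first result, see
\cite[Chapter VIII]{Cas}.

\begin{theorem}[Minkowski]\label{thm:Mink}
The successive minima of a lattice $\Lambda\subset\R^n$ with respect to a
symmetric convex body $\mc K$ satisfy
$\lambda_1\cdots\lambda_n\,\textup{vol}(\mc K)\le2^n\det\Lambda$.
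\end{theorem}

\begin{theorem}[Siegel \cite{Sie}]\label{thm:Siegel}
For $s\ge2$ and every Borel set $\mc A\subset\R^s$,
\[
\int_X\#\big((x\setminus\{\bs0\})\cap\mc A\big)\,d\nu(x)=\textup{vol}(\mc A).
\]
\end{theorem}

\begin{theorem}[Athreya--Margulis {\cite[Theorem 2.2]{AM}}]\label{thm:AM}
For $s\ge2$ and every Borel set $\mc A\subset\R^s$ of positive volume,
\[
\nu\{x\in X:x\cap\mc A=\varnothing\}\ll_s\textup{vol}(\mc A)^{-1}.
\]
\end{theorem}

The next theorem is a weak form of the estimate of Clozel, Oh and Ullmo
\cite{COU} for the Hecke operator of $\textup{diag}(n,1,\dots,1)$. Their
estimate allows any exponent below $1/2$ when $s\ge3$. When $s=2$, the
Kim--Sarnak bound \cite{Kim} allows any exponent below $1/2-7/64$.

\begin{theorem}[Clozel--Oh--Ullmo]\label{thm:COU}
For each $s\ge2$ there is a constant $H=H(s)\ge1$ such that, for all
$n\in\N$ and all $\psi\in L^2(X)$,
\[
\Big\|T_n\psi-\int\psi\,d\nu\Big\|_2\le Hn^{-1/5}\|\psi\|_2.
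\]
\end{theorem}

We end with the elementary bound for the smoothing operator.

\begin{lem}\label{lem:smooth}
There is a constant $0<c_s\le1/(2s)$, depending only on $s$, with the
following property. If $x\in X$ and $0<\varepsilon\le c_s\lambda_1(x)^s$,
then
\[
S_\varepsilon\psi(x)\ll_s\varepsilon^{-s^2/2}\|\psi\|_2
\qquad\text{for all }\psi\ge0.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:Mink}, $\lambda_1(x)\le1$, and $x$ contains $s$ linearly
independent vectors of norm at most $\lambda_1(x)^{1-s}$. Suppose that
$g_1x=g_2x$ with $g_1,g_2\in U_\varepsilon$, and let $g:=g_2^{-1}g_1$. For
each of these vectors $\bs y$, the vector $g\bs y-\bs y$ lies in $x$ and has
norm $\ll_s\varepsilon\lambda_1(x)^{1-s}\le c_s\lambda_1(x)$. If $c_s$ is
small enough, it must vanish, and so $g=I$.

Thus $g\mapsto gx$ is injective on $U_\varepsilon$. With Haar measure
normalised compatibly with $\nu$, this map preserves measure, and
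$U_\varepsilon$ has measure $\gg_s\varepsilon^{s^2-1}$. The lemma follows
from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
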